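\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\X{{\mathfrak X}}
\def\Y{{\mathcal Y}}
\def\B{{\mathcal B}}
\def\I{{\mathcal I}}
\def\R{{\mathcal R}}
\def\J{{\mathcal J}}
\def\Sp{{\mathcal S}}
\def\C{{\mathcal C}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\1{{\bf 1}}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Functional central limit theorem for reacting Brownian particles:
annihilation through membranes and coagulation-fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
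\maketitle

\begin{abstract}
We prove non-equilibrium functional central limit theorems, on arbitrary time intervals, for two systems of diffusing particles with short-range reactions. The first consists of two species of reflected diffusions in adjacent Lipschitz domains that annihilate near the interface. Its fluctuation limit was known for short times and at high density. We remove both restrictions and find the exact range of reaction distances in which the limit is unchanged. The second consists of coagulating and fragmenting Brownian particles with mass-dependent diffusivities, on a torus of any dimension $d\ge2$, in the regime of constant mean free path. For the field centered at its mean, we obtain the Ornstein-Uhlenbeck limit conjectured by Ranjbar and Rezakhanlou. The proof rests on a Poincar\'e inequality, valid for all times, which reduces the Boltzmann-Gibbs principle to estimates at the level of the law of large numbers.
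\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to determine the fluctuations of diffusing particles that react at very short range, away from equilibrium and over time intervals of any length. We treat two models. The first is the annihilation model of Chen and Fan \cite{CF2} for charges in a solar cell. Their study \cite{CF1} of independent particles killed near a boundary was a preparation for this model, and in \cite{CF3} they found its fluctuation limit for short times at high density. The second is the particle model for Smoluchowski's coagulation-fragmentation equation \cite{HR1,HR2,RR}, whose non-equilibrium fluctuation limit was conjectured in \cite{RR}. In both models $\delta=\delta_N\to0$ is the reaction distance.

\begin{assumption}[Model I: annihilation through a membrane]\label{A:I}
Let $D_\pm\subset\mathbb R^d$, $d\ge1$, be disjoint bounded Lipschitz domains with interface $I=\partial D_+\cap\partial D_-$. On each domain, $\rho\in W^{1,2}\cap C(\overline D_\pm)$ is strictly positive, and $\mathbf a$ is a symmetric, bounded, uniformly elliptic matrix with entries in $W^{1,2}$. Particles follow the reflected diffusion generated by $\mathcal A=\frac1{2\rho}\nabla\cdot(\rho\,\mathbf a\nabla)$. We start $N$ particles in each domain, independently, with probability densities $u_0^\pm\in C(\overline D_\pm)$ with respect to $\rho\,dx$. A pair at $(x,y)\in\overline D_+\times\overline D_-$ is removed at rate $N^{-1}\ell_N(x,y)$, where
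\[
0\le\ell_N\le C\delta^{-d-1}\1_{I^\delta},\qquad I^\delta:=\{(x,y):|x-z|^2+|y-z|^2<\delta^2\text{ for some }z\in I\}.
\]
Put $\chi_N:=N\delta^{d-1}$ if $d\ge2$, and $\chi_N:=N/|\log\delta|$ if $d=1$.
\end{assumption}

\begin{assumption}[Model II: coagulation-fragmentation]\label{A:II}
Let $d\ge2$. Put $\chi_N:=N\delta^{d-2}$ if $d\ge3$, and $\chi_N:=N/|\log\delta|$ if $d=2$, and suppose $\chi_N\to\chi\in(0,\infty]$. Let $V\ge0$ be even, continuous and compactly supported with integral one, and let $V_\delta:=\delta^{-d}V(\cdot/\delta)$.

A particle $(x,m)\in\mathbb T^d\times\mathbb N$ has mass $m$ and moves with generator $\frac12v(m)\Delta$. Particles $(x,m)$ and $(y,n)$ merge at rate $N^{-1}K(m,n)V_\delta(x-y)$. The new particle has mass $m+n$, and is placed at $x$ with probability $m/(m+n)$ and at $y$ otherwise. For each ordered pair $(m,n)$, a particle $(x,m+n)$ splits into $(x,m)$ and $(y,n)$ at rate $\frac12F(m,n)V_\delta(x-y)\,dy$. We assume:
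\begin{enumerate}
\item[(i)] $K,F\ge0$ are symmetric, $K$ is bounded, and $\sup_k\sum_{m+n=k}F(m,n)<\infty$.
\item[(ii)] $v:\mathbb N\to(0,1]$ is nonincreasing. Either $\inf v>0$, or $F=0$ and $v(n)\ge c\,(m/n)^bv(m)$ for all $n\ge m$, with some $c>0$ and $b<2/d$.
\item[(iii)] The $N$ initial particles are i.i.d.\ with a continuous density $u_0$, and $\sup_x\sum_m m\,u_0(x,m)<\infty$.
\end{enumerate}
\end{assumption}

The case $\chi<\infty$ of Model II is the regime of constant mean free path. For pure coagulation in $d=3$, condition (ii) allows the Stokes-Einstein law $v(m)=m^{-1/3}$.

We use one notation for both models. In Model I, $S$ is the disjoint union of $\overline D_+$ and $\overline D_-$, the symbol $dx$ stands for $\rho(x)dx$, and $u_0=u_0^++u_0^-$. All masses equal one, $v=1$, and $\ell_N$ is extended symmetrically to $S^2$, by zero for pairs on the same side. In Model II, $S=\mathbb T^d$, $\mathbf a$ is the identity, $\mathcal A=\frac12\Delta$, and $\ell_N(x,y):=(\sup K)V_\delta(x-y)$.

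Let $E$ be the space of states $z=(x,m)$. Let $dz$ be the product of $dx$ and counting measure, and $P_t$ the semigroup of the free motion on $E$. The reaction rate of a pair is written $N^{-1}r_N(z,z')$, so that $r_N\le\ell_N$. The empirical measure $\X^N_t$ gives weight $1/N$ to each particle present at time $t$.

Two nearby particles may have reacted already, and this lowers the macroscopic reaction rate. For independent free motions $Z,Z'$, let
\[
w_N(t,z,z'):=\E^{z,z'}\exp\Big(-\frac1N\int_0^tr_N(Z_s,Z_s')\,ds\Big).
\]

\begin{assumption}[Effective rate]\label{A:kappa}
For each pair of masses, $r_Nw_N(1,\cdot,\cdot)\,dz\,dz'$ converges weakly to a measure $\kappa$.
\end{assumption}

In Model I this holds along a subsequence of any sequence, by compactness. In Model II it always holds. The next result describes $\kappa$. Part (ii) recovers the rates of \cite{HR1,HR2}.

\begin{thm}\label{T:rates}
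(i) In Model I, suppose Assumption \ref{A:kappa} holds, $\ell_N\,dx\,dy\to\kappa_0\ne0$ weakly, and $\chi_N\to\chi\in[0,\infty]$. Then $\kappa=\kappa_0$ if and only if $\chi=\infty$, and $\kappa=0$ if and only if $\chi=0$.

(ii) In Model II, $\int V_\delta(x-y)w_N(t,(x,m),(y,n))\,dy\to\eta(m,n)$ for every $t>0$. With $c:=K(m,n)/(\chi(v(m)+v(n)))$ and a standard Brownian motion $B$,
\[
\eta(m,n)=\int V(\xi)\,\E^\xi e^{-c\int_0^\infty V(B_s)ds}\,d\xi\quad(d\ge3),\qquad \eta(m,n)=\frac1{1+c/\pi}\quad(d=2).
\]
Hence $\kappa=\eta(m,n)K(m,n)\,dx\,\1_x(dy)$, where $\1_x$ is the Dirac mass at $x$.
\end{thm}

For $\phi\in C_b(E)$ and $k=1,2$, let $\J_k\phi(z,z')$ be the $k$-th moment of the change in $\sum\phi$, summed over the particles, when $z$ and $z'$ react. In Model I this is $(-\phi(z)-\phi(z'))^k$. Put $\Sp_k=0$ in Model I. In Model II put
\[
\Sp_k\phi(x,m):=\frac12\sum_{n+n'=m}\eta(n,n')F(n,n')\big(\phi(x,n)+\phi(x,n')-\phi(x,m)\big)^k .
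\]
Finally, set
\[
\C_k(u,\phi):=\frac12\int\J_k\phi(z,z')\,u(z)u(z')\,\kappa(dz,dz')+\<\Sp_k\phi,u\> .
\]
Call $u\ge0$ \emph{admissible} if it is continuous on $[0,T]\times E$ and $\sum_mu_t(x,m)$ is bounded.

\begin{thm}[\textbf{Law of Large Numbers}]\label{T:LLN}
Suppose Assumption \ref{A:I} or \ref{A:II} holds, together with Assumption \ref{A:kappa}. For every $T>0$ there is a unique admissible solution of
\begin{equation}\label{E:hydro}
\<\phi,u_t\>=\<P_t\phi,u_0\>+\int_0^t\C_1(u_s,P_{t-s}\phi)\,ds,\qquad\phi\in C_b(E).
\end{equation}
Moreover, $\<\phi,\X^N_t\>\to\<\phi,u_t\>$ in $L^2$ for all $t\le T$ and $\phi\in C_b(E)$.
\end{thm}

In Model I, if $\kappa$ is $\lambda/2$ times the surface measure on $I$, then \eqref{E:hydro} is the system of \cite{CF2}: two heat equations coupled by $\partial u_\pm/\partial\vec\nu=\lambda u_+u_-/\rho$ on $I$, where $\vec\nu$ is the inward conormal. In Model II it is Smoluchowski's equation
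\[
\partial_tu_m=\frac{v(m)}2\Delta u_m+\frac12\sum_{n+n'=m}R_{n,n'}-\sum_nR_{m,n},
\]
where $R_{m,n}:=\eta(m,n)\big(K(m,n)u_mu_n-F(m,n)u_{m+n}\big)$.

\subsection{Main result}

As in \cite{CF1,CF3}, we study the \textbf{fluctuation process}
\begin{equation}\label{E:Y}
\Y^N_t(\phi):=\sqrt N\big(\<\phi,\X^N_t\>-\E\<\phi,\X^N_t\>\big).
\end{equation}
Its limit is transported by the linearization of \eqref{E:hydro}. Define the signed measure
\[
\mathbf B(u,\psi)(dz):=\int_{z'\in E}\J_1\psi(z,z')\,u(z')\,\kappa(dz,dz')+\Sp_1\psi(z)\,dz .
\]
Let $Q_{s,t}\phi:=\psi_s$ be the bounded continuous solution of
\begin{equation}\label{E:back}
\psi_s=P_{t-s}\phi+\int_s^tP_{r-s}\mathbf B(u_r,\psi_r)\,dr,\qquad0\le s\le t.
\end{equation}
With $\Gamma(\phi):=\mathbf a\nabla\phi\cdot\nabla\phi$, the noise is described by the quadratic form
\[
\mathcal D_s(\phi):=\<v\,\Gamma(\phi),u_s\>+\C_2(u_s,\phi).
\]
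Let $\mathcal V_0(\phi)$ be the variance of $\Y^N_0(\phi)$, which does not depend on $N$. Let $\mathbf H_{-\alpha}$ be the product, over the masses, of the Hilbert spaces $\H_{-\alpha}$ of Section \ref{S:heat}.

\begin{thm}[\textbf{Functional Central Limit Theorem}]\label{T:CLT}
Suppose Assumption \ref{A:I} or \ref{A:II} holds, together with Assumption \ref{A:kappa}. For every $T>0$ and $\alpha>d+2$, $\Y^N$ converges in law in $D([0,T],\mathbf H_{-\alpha})$ to the continuous generalized Ornstein-Uhlenbeck process
\begin{equation}\label{E:OU}
\Y_t(\phi)=\Y_0(Q_{0,t}\phi)+\int_0^t\<Q_{s,t}\phi,\,dM_s\> .
\end{equation}
Here $\Y_0$ is centered Gaussian with variance $\mathcal V_0$, and $M$ is an independent Gaussian martingale with $\E M_t(\phi)^2=\int_0^t\mathcal D_s(\phi)\,ds$. Precisely, for any finitely many $s_i\in[0,T]$ and $\phi_i\in C_b(E)$, the sum $\sum_i\Y^N_{s_i}(\phi_i)$ converges in law to a centered Gaussian variable with variance
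\begin{equation}\label{E:var}
\mathcal V_0(\psi_0)+\int_0^T\mathcal D_s(\psi_s)\,ds,\qquad\psi_s:=\sum_i\1_{\{s\le s_i\}}Q_{s,s_i}\phi_i .
\end{equation}
\end{thm}

\begin{remark}
(i) For Model I, the central limit theorem of \cite{CF3} requires $\liminf N\delta^{2d}>0$ and a time horizon at most $C(\|u_0^+\|\vee\|u_0^-\|)^{-2}$. The law of large numbers of \cite{CF2} requires $\liminf N\delta^d>0$. Theorem \ref{T:CLT} has no restriction on $T$ or on $\delta_N$. By Theorem \ref{T:rates}, the rate $\kappa_0$ used in those papers is the correct one exactly when $\chi_N\to\infty$.

(ii) For Model II, Ranjbar and Rezakhanlou conjectured an Ornstein-Uhlenbeck limit \cite[Conjecture 2.1]{RR} and proved it in equilibrium for $d=2$; see also \cite[Section 8.3.4]{Ha}. Theorem \ref{T:CLT} gives this limit out of equilibrium in every dimension $d\ge2$, on the torus and under Assumption \ref{A:II}.

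(iii) The centering in \eqref{E:Y} is the exact mean. We do not estimate $\E\X^N_t-u_t$ at the scale $N^{-1/2}$, so we make no claim about the field centered at $u_t$. In Model I with $0<\chi<\infty$, we do not identify $\kappa$ explicitly.
\end{remark}

Laws of large numbers at constant mean free path go back to Lang and Nguyen \cite{LN} and Sznitman \cite{Sz}. Mass-dependent diffusivities were treated by Hammond and Rezakhanlou \cite{HR1,HR2}. Fluctuations of locally reacting diffusions were obtained by Dittrich \cite{Di} and Kotelenez \cite{Ko} through expansions of correlation functions, which is also the method of \cite{CF3}. Central limit theorems are known for spatially homogeneous coagulation \cite{Kol} and for reactions of fixed range \cite{HIMS}. For hard spheres, see \cite{BGSS} for short times and \cite{OA} for the lifespan of a regular Boltzmann solution.

We borrow three ideas. Bounding variances by resampling one particle is due to Efron and Stein \cite{ES}, and Duerinckx \cite{Du} used it for mean-field dynamics. Chains of interactions were counted by Graham and M\'el\'eard \cite{GM}. The weight $m\,v(m)^{d/2}$, combined with monotonicity of the heat kernel, comes from \cite{HR3,YRH}.

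\subsection{Outline of proof}

The proof of Theorem \ref{T:CLT} has five steps.
\begin{enumerate}
\item[] Step 1: Resampling one initial particle affects boundedly many others. This gives a Poincar\'e inequality; see Theorem \ref{T:P}.
\item[] Step 2: A short time step is approximated by a sum of one-body and two-body terms; see Lemma \ref{L:step}. This gives Theorem \ref{T:LLN}.
\item[] Step 3: $\Y^N_t(\phi)-\Y_0^N(Q_{0,t}\phi)$ is close to a martingale sum; see Theorem \ref{T:BG}.
\item[] Step 4: This sum is asymptotically Gaussian; see Theorem \ref{T:mart}.
\item[] Step 5: $\Y^N$ is tight; see Theorem \ref{T:tight}.
\end{enumerate}

Step 3 is the Boltzmann-Gibbs principle. With a time step $h$, the errors in Step 2 are a small multiple of $N$, which is far larger than $\sqrt N$. The centering removes their means, however, and Step 1 shows that their variances are also a small multiple of $N$. So we can let $N\to\infty$ first and $h\to0$ afterwards, and no rate of convergence is needed.

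Step 1 holds for all times because influence travels along chains of reactions that are ordered in time, and a chain of length $k$ gains a power of $1/k!$. The main difficulty is that reactions change the motion of the particles and create correlated fragments. The coupling of Section \ref{S:coupling} is designed to handle this.

\section{Functional analytic framework}

\textbf{Conventions and notations:} We fix $T$. Constants $C$ may depend on $T$, the data, the test functions and the exponents, but not on $N$ or on the time partitions used below. We write $\|\cdot\|$ for the supremum norm and $\omega(h)$ for a quantity that tends to zero with $h$. The initial particles carry \emph{labels} $1,\dots,N'$, where $N'=2N$ in Model I and $N'=N$ in Model II. For random variables $g=(g_j)$ indexed by the labels, put
\[
\nn g_q:=\Big(\frac1N\sum_j\E|g_j|^q\Big)^{1/q}.
\]

\subsection{Heat kernel and the Hilbert space $\H_{-\alpha}$}\label{S:heat}

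The following facts are in \cite[Sections 2 and 3.3]{CF1} for Model I and are classical on the torus. The heat kernel $p(t,x,y)$ of $\mathcal A$ is symmetric and continuous and has Gaussian upper bounds. There is an orthonormal basis of continuous eigenfunctions, $\mathcal A\phi_k=-\lambda_k\phi_k$, with
\begin{equation}\label{E:eigen}
\|\phi_k\|\le C(1+\lambda_k)^{d/4},\qquad\sum_k(1+\lambda_k)^{-s}<\infty\quad\text{for }s>d/2.
\end{equation}
From every starting point, $\phi_k(X_t)+\lambda_k\int_0^t\phi_k(X_s)ds$ is a continuous martingale with bracket $\int_0^t\Gamma(\phi_k)(X_s)ds$. The space $\H_{-\alpha}$ has squared norm $\sum_k(1+\lambda_k)^{-\alpha}\<\mu,\phi_k\>^2$.

For a measure $\mu$, $P_t\mu$ is the function obtained by integrating the kernel of $P_t$ against $\mu$. In Model I, let $\theta=1/2$ and let $\nu$ be the marginal of $\kappa$. In Model II, let $\theta=0$ and $\nu=dz$. Put $\gamma:=(1-\theta)/2$. Then, for $t\le T$,
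\begin{equation}\label{E:Kato}
\Big\|P_t\int\ell_N(\cdot,y)\,dy\Big\|+\|P_t\nu\|\le Ct^{-\theta},\qquad\iint\ell_N\,dx\,dy\le C.
\end{equation}
In Model I, $\int\ell_N(x,y)dy\le C\delta^{-1}\1_{\{{\rm dist}(x,I)<\delta\}}$, so \eqref{E:Kato} follows from the boundary strip estimate \cite[(2.2)]{CF1}.

\subsection{Weights}

In Model II, take $b\in(0,2/d)$ as in Assumption \ref{A:II}; any such $b$ will do if $\inf v>0$. Let $\beta_0:=(1-bd/2)/2$. For $0\le\beta\le\beta_0$, set
\[
\mu_\beta(m):=m\,v(m)^{d/2}\sup_{n\ge m}n^{\beta-1}v(n)^{-d/2}.
\]
Then $m^\beta\le\mu_\beta(m)\le Cm^\beta$. On the torus, $t^{d/2}p(t,x,y)$ is nondecreasing in $t$. Hence
\begin{align}
\frac m{m+n}\,\mu_\beta(m+n)\,p(v(m+n)t,x,y)&\le\mu_\beta(m)\,p(v(m)t,x,y),\label{E:w1}\\
p(v(m)t,x,y)&\le Cm^\eps\,\bar p(t,x,y).\label{E:w2}
\end{align}
If $\inf v>0$, we take $\eps=0$ and $\bar p=p$ in \eqref{E:w2}. Otherwise $\eps>0$ is as small as we like, and $\bar p(t):=\sum_{k\ge0}2^{-k\eps}p(v(2^k)t)$. In both cases $\bar p$ is a convolution kernel with bounded integral. In Model I we take $\beta_0=1/2$, $\mu_\beta=1$, $\eps=0$ and $\bar p=p$.

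\subsection{The limiting equations}

\begin{lem}\label{L:PDE}
Equation \eqref{E:hydro} has at most one admissible solution. For admissible $u$, equation \eqref{E:back} has a unique bounded continuous solution, and
\begin{equation}\label{E:psi}
\|\psi_s-P_{s'-s}\psi_{s'}\|\le C(s'-s)^{1-\theta},\qquad s\le s'\le t.
\end{equation}
\end{lem}

\begin{proof}
Let $u,u'$ be two solutions and $D(t):=\int|u_t-u_t'|\,d\nu$. The signed measure $\C_1(u_s,\cdot)-\C_1(u'_s,\cdot)$ has total variation at most $CD(s)$. So \eqref{E:Kato} gives $D(t)\le C\int_0^t(t-s)^{-\theta}D(s)ds$. Thus $D=0$, and then $u=u'$ by \eqref{E:hydro}.

Next, $|\mathbf B(u_r,\psi)|\le C\|\psi\|\nu$. By \eqref{E:Kato}, the integral in \eqref{E:back} is continuous in $(s,z)$, and Picard iteration converges in the supremum norm. The same bound gives \eqref{E:psi}.
\end{proof}

\subsection{Two-body kernels}

Let $T^N_s$ be the semigroup of two free motions killed at rate $r_N/N$. It is symmetric and dominated by $P_s^{\otimes2}$, and $T_s^N1=w_N(s)$. For fixed masses and $0<s<s'$, \eqref{E:Kato} and the boundedness of the heat kernel give
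\begin{equation}\label{E:ws}
0\le w_N(s)-w_N(s')\le\frac1N\int_s^{s'}P_r^{\otimes2}\ell_N\,dr\le\frac{C_{s,s'}}N .
\end{equation}
Let $g$ be bounded and continuous on $[0,h]\times E^2$, and symmetric in the last two variables. Put
\[
k_N[g]:=\int_0^hT_s^N(r_Ng_s)\,ds,\qquad k[g]:=\int_0^hP_s^{\otimes2}(g_s\kappa)\,ds .
\]
If $\tau$ is the reaction time of an isolated pair, then $k_N[g](z,z')=N\,\E^{z,z'}[g_\tau(Z_\tau,Z'_\tau);\tau\le h]$. Define
\[
\|G\|_*:=\iint\sup_{m,n}\,(mn)^{-\beta_0}|G((x,m),(y,n))|\,dx\,dy .
\]

\begin{lem}\label{L:two}
We have $\|k_N[g]-k[g]\|_*\to0$. Also, $k[g]$ is a $\|\cdot\|_*$-limit of finite sums of products of functions in $C_c(E)$.
\end{lem}

\begin{proof}
Use \eqref{E:w2} with $\eps<\beta_0$. Both kernels are at most $(mn)^\eps$ times a function of $(x,y)$ with bounded integral. So we may fix the masses, and the second claim follows. By dominated convergence, it remains to show that $T^N_s(r_Ng_s)\to P_s^{\otimes2}(g_s\kappa)$ in $L^1$ for each $s>0$.

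Take $0<s'<s$. The functions $f_N:=T^N_{s'}(r_Ng_s)$ are bounded uniformly in $N$, so
\[
\|(P^{\otimes2}_{s-s'}-T^N_{s-s'})f_N\|_{L^1}\le\|f_N\|\,\frac sN\iint\ell_N\to0 .
\]
Let $p^{(2)}$ be the kernel of $P^{\otimes2}$. By symmetry,
\[
P^{\otimes2}_{s-s'}f_N(\zeta)=\iint r_Ng_s\,T^N_{s'}\big[p^{(2)}_{s-s'}(\cdot,\zeta)\big].
\]
The paths and the kernel are continuous, so the last factor equals $w_N(s')\,p_s^{(2)}(\cdot,\zeta)$ up to a uniform error $\omega(s')$. Let $N\to\infty$, using \eqref{E:ws} and Assumption \ref{A:kappa}. Then let $s'\to0$.
\end{proof}

\section{Preliminaries}

\subsection{A coupling}\label{S:coupling}

\emph{Virtual particles.} We identify a particle with a word that records its ancestry. The initial particles are the labels. A split of $a$ produces $(a,1)$ and $(a,2)$. The particle created at the position of $a$ by a reaction with $b$ is $(a,b)$. In each case $a$ is called the \emph{ancestor} of the new particle, which inherits the label of $a$.

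We let every particle continue its free motion $Z_a=(X_a,m_a)$ forever, even after it is removed. Each particle has one split clock and each pair has one meeting clock, with the rates of the model. When a clock rings we speak of an \emph{event}: its outcome is drawn and its offspring start their free motions. The event is \emph{real} if its parents are present in the system at that moment. Only real events change the system. Almost surely no two events are simultaneous. Let $\F_t$ be the history up to time $t$. The \emph{brood} $\B_j(t)$ is the set of present particles with label $j$. Without splits, a brood has at most one particle.

\emph{Names and sources.} Each label has a \emph{name}, which is initially the label itself. When two different labels with names $\fp$ and $\fq$ have a real reaction, their names become $(\fp,\fq)$ and $(\fq,\fp)$. All randomness is taken from independent uniform variables, called \emph{sources}.
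\begin{itemize}
\item The initial state of $j$ uses a source indexed by $j$.
\item While the label of $a$ has name $\fp$, the motion and split clock of $a$ use a source indexed by $(\fp,a)$.
\item While the labels of $a,b$ have names $\fp,\fq$, their meeting clock uses two sources indexed by $(\fp,a;\fq,b)$ and $(\fq,b;\fp,a)$, each at half the rate.
\end{itemize}
A source is opened when its index becomes current. A fixed measurable rule then converts it into paths and clocks started from the current states. Each source is opened at most once, so renaming does not change the law of the particles.

\emph{Resampling.} Call the system just built \emph{system $0$}. For each label $i$, introduce a new label $i^*$ with the same initial law, and let \emph{system $i$} be built from the same collection of sources with $i^*$ in place of $i$. If $\Phi$ is a functional of system $0$, write $\Phi^{(i)}$ for the same functional of system $i$. When several systems are considered together, we use the filtration generated by their real particles.

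By induction on its length, a name that occurs in two systems appears in both at the same time and with the same brood. This brood evolves identically in both until the name is replaced in one of them. Broods with different names use different sources, so they move independently. Once the names of a label in two systems differ, they differ forever.

Let $\I_i$ consist of $i$ and the labels whose names in systems $0$ and $i$ differ at time $T$. Consider the first time at which the names of $j\ne i$ differ. At that time $j$ has a real reaction in just one of the two systems. Its partner is $i$, $i^*$, or a label whose names already differ. Joining $j$ to this partner makes $\I_i\cup\{i^*\}$ a forest with roots $i$ and $i^*$, in which times increase away from the roots.

\subsection{Estimates for patterns of meetings}

A \emph{version} is either one of the systems or the \emph{ghost version} at some time $t_0$. The latter agrees with system $0$ up to $t_0$, and afterwards consists of the particles present at $t_0$, moving freely. Ghost versions are used only together with system $0$.

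A \emph{track} follows one particle in a given version. If a reaction removes that particle from the version, the track passes to the offspring of which the particle is the ancestor, and dies if there is none. It also dies if a split removes the particle.

\begin{lem}\label{L:super}
Let $(X_i,m_i)$, $i\le k$, be tracks, killed as soon as two of them use the same source. For $\beta_i\le\beta_0$, times $t_i$ and points $y_i$, the process
\[
\prod_i\mu_{\beta_i}(m_i(s))\,p\big(v(m_i(s))(t_i-s),X_i(s),y_i\big),\qquad s<\min_it_i,
\]
set to zero when a track dies, is a supermartingale. The same holds from any stopping time onwards.
\end{lem}

\begin{proof}
Between events it is a product of independent martingales. If an event changes one track, the mean of its factor over the outcome does not increase, by \eqref{E:w1}. If an event changes two tracks, one of them dies.
\end{proof}

A \emph{pattern} is a tree whose vertices are distinct labels, with a version assigned to each end of each edge. Each vertex either uses a single version, or uses two systems and has one marked edge. The pattern \emph{occurs} at times $(t_e)$ if two conditions hold:
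\begin{itemize}
\item for each edge $e=\{j,l\}$, a particle of $j$ meets a particle of $l$, in the assigned versions, at time $t_e$;
\item for each vertex that uses two systems, its names in them become different exactly at the time of its marked edge.
\end{itemize}

\begin{lem}\label{L:pattern}
Let $J\subset[0,T]$ be an interval.

(a) Consider a pattern with $k\ge1$ edges and degrees at most $\Delta$, and let $C=C(\Delta)$. The expected number of occurrences with $(t_e)\in A\subset[0,T]^k$ is at most $(C/N)^k|A|^\gamma$. For $A=J^k$ it is at most $(C/N)^k|J|^{1+(k-1)(1-\theta)}$. Requiring in addition a split of a given vertex during $J$ multiplies the bound by $C|J|$.

(b) In system $0$ or a ghost version, for labels $j\ne l$, $t\le T$ and $f,G\ge0$,
\[
\E\sum_{a\in\B_j(t)}m_a^{\beta_0}f(X_a)\le C\int f,\qquad\E\sum_{a\in\B_j(t),\,b\in\B_l(t)}(m_am_b)^{\beta_0}G(X_a,X_b)\le C\iint G .
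\]

(c) In Model II, fix system $0$ or a ghost version, a label $j$ and a time $t_0$. Count the meetings during $J$ between two particles of $j$ whose ancestral lines separated before $t_0$. Count also the pairs of meetings during $J$ between $j$ and a single other label such that, in one of the two labels, the two ancestral lines separated before $t_0$. Both counts have expectation at most
\begin{equation}\label{E:cycle}
C\int_J\int_0^{t\wedge t_0}\frac{\delta^{-d}\wedge(t-s)^{-d/2}}N\,ds\,dt .
\end{equation}
This is at most $C|J|$, and it tends to zero as $N\to\infty$ if $J\subset[t_0,T]$.
\end{lem}

\begin{proof}
\textbf{(i) Domination.} Given an occurrence, trace each particle involved back to time $0$ through its ancestors. For each label we get a tree, its \emph{skeleton}, made of at most $\Delta$ ancestral lines. Its \emph{nodes} are the meetings of the pattern, the splits through which the lines pass, and the points at which a line forks between two systems. Forks occur at the time of the marked edge. Between two nodes the skeleton follows a track; call this piece a \emph{segment}. Segments that run at the same time use different sources.

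Fix the shapes of the skeletons and the order of the node times. We claim that the density of occurrences with respect to these times is at most the integral, over the node positions, of the product of the following factors:
\begin{itemize}
\item $CN^{-1}\ell_N(y,y')$ for each meeting, and $CV_\delta(y-y')$ for each split;
\item $C\bar p(t'-t,y,y')$ for each segment from $(t,y)$ to $(t',y')$ that starts at a node;
\item $C$ for each segment that starts at time $0$.
\end{itemize}

To prove this, give each segment the weight $\mu_\beta$, where $\beta$ is $\eps$ times the number of segments descending from it. Take $\eps\le\beta_0/\Delta$. This is consistent because there are no splits when $\eps>0$. We argue from the last node to the first. The induction hypothesis concerns the conditional density of the later nodes, given the past up to a node at time $s$. It states that this density obeys the claimed bound, except that a segment running at time $s$ and ending at $(t,y)$ contributes $\mu_\beta(m(s))\,p(v(m(s))(t-s),X(s),y)$.

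To go back by one node, replace the meeting or split by its intensity, which is at most $N^{-1}\ell_N$ or $CV_\delta$. Average over its outcome using \eqref{E:w1}. If the outcome changes two of the required segments at a meeting, one of them dies and there is no contribution. Now apply \eqref{E:w2} to the segments that start at this time. Their factors are bounded by the kernels $C\bar p$ times the weights of the segments that end at this time. Lemma \ref{L:super}, integrated in the variables $y_i$, carries the whole product back to the preceding node. At time $0$ the labels are independent, and each contributes at most
\[
C\int\sum_mm^{\beta+\eps}u_0(x,m)\,\bar p(t,x,y)\,dx\le C .
\]
This proves the claim.

\textbf{(ii) Integration.} In (a) the kernels link the node positions in a tree. In Model II they are convolution kernels with bounded integrals, so the spatial integral gives a constant per node. A skeleton with $n$ splits has at most $C^{n+1}$ shapes. Its split times are ordered along at most $\Delta$ lines, so they fill a volume at most $(\Delta T)^n/n!$. Summing over $n$ gives a constant per label. The density with respect to $(t_e)$ is therefore at most $(C/N)^k$. A prescribed split in $J$ is one more node, whose time is confined to $J$.

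In Model I, choose a root edge $e_0$ and integrate from the leaves, using \eqref{E:Kato}. The result is at most
\[
(C/N)^k\prod_{e\ne e_0}|t_e-t_{e^-}|^{-\theta},
\]
where $e^-$ is an edge adjacent to $e$, and $e\mapsto e^-$ defines a tree on the edges with root $e_0$. This map depends on the order of the times, but there are at most $(2\Delta)^k$ such maps. Integrating over $J^k$ gives the second bound in (a). Since $\theta/(1-\gamma)<1$, H\"older's inequality gives the first.

For (b), use one ancestral line per label, ending at time $t$, with the weight $\mu_{\beta_0}$ on every segment. Splits only decrease the mass, so the same argument applies.

For (c), we may assume $F\ne0$, so that $\bar p=p$. The kernels now form a graph with exactly one cycle. Let $s$ be the time at which the two lines separate and $t$ the time of the last meeting. The cycle contains a factor $V_\delta$ and heat kernels of total duration at least $t-s$. Its integral is therefore at most $C(\delta^{-d}\wedge(t-s)^{-d/2})$ up to the usual constant per node. The rest is summed as before. In the second count, the sum over the other label cancels one factor $1/N$. This gives \eqref{E:cycle}. The inner integral in \eqref{E:cycle} is bounded because $\chi>0$, and it tends to zero for each $t>t_0$.
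\end{proof}

\subsection{A Poincar\'e inequality}

\begin{lem}\label{L:infl}
Let $W_j:=\sum_{i:\,j\in\I_i}|\I_i|^3$. Then $\sup_N\nn W_q<\infty$ for every $q$.
\end{lem}

\begin{proof}
Let $\I'_j:=\{i:j\in\I_i\}$. For an integer $q\ge1$, H\"older's inequality gives
\[
\sum_jW_j^q\le\sum_{(i,j):\,j\in\I_i}|\I_j'|^{q-1}|\I_i|^{3q}\le\sum_j|\I_j'|^{2q-1}+\sum_i|\I_i|^{6q+1}.
\]
So it suffices to bound all moments of $|\I_i|$ and $|\I_j'|$.

Choose $q$ labels in one of the two trees of $\I_i\cup\{i^*\}$. Their paths to the root form an occurrence of a pattern with degrees at most $q+1$. A vertex other than the root uses systems $0$ and $i$, and its marked edge is the one towards the root. For $k$ edges there are at most $C^k$ shapes, including the choice of versions and of the $q$ vertices, and at most $(2N')^k$ labelings. Times increase along at most $q$ paths, so they fill a volume at most $(qT)^k/k!$. Lemma \ref{L:pattern}(a) gives
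\[
\E|\I_i|^q\le C\sum_{k\ge0}C^k(k!)^{-\gamma}<\infty .
\]

Next choose $j$ and $i_1,\dots,i_q\in\I_j'$. For each $r$, take the path from $i_r$ or $i_r^*$ to $j$ in the forest of $i_r$. Keep the first path entirely. Keep each later path up to its first vertex in the tree already built. The new vertices of the $r$-th path, other than its root, use systems $0$ and $i_r$. If this path contributes an edge, its last edge reaches the old vertex while the names of that vertex in systems $0$ and $i_r$ still agree. So the old vertex uses system $0$ on that edge, and we again have a pattern. It contains $j$ and all the roots, has bounded degrees, and consists of at most $q$ paths ordered in time. The same count, with one more free label, gives $\sum_j\E|\I_j'|^q\le CN$.
\end{proof}

A functional $\Phi=\sum_{j\le l}\Phi_{jl}$ is \emph{local} if $\Phi_{jl}=\Phi_{jl}^{(i)}$ whenever $j,l\notin\I_i$. Its \emph{loads} are $g_j:=\sum_l|\Phi_{jl}|$, with $\Phi_{lj}=\Phi_{jl}$. Every local functional satisfies
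\begin{equation}\label{E:Lip}
|\Phi-\Phi^{(i)}|\le|\I_i|\sum_{j\in\I_i}\big(g_j+g_j^{(i)}\big)\quad\text{for all }i .
\end{equation}
Examples are sums over present particles, and sums over real events or over events whose parents are present at a given time.

\begin{thm}\label{T:P}
If \eqref{E:Lip} holds for some nonnegative functionals $g_j$, then for $q\ge2$,
\begin{equation}\label{E:P1}
\|\Phi-\E\Phi\|_{L^q}\le C\sqrt N\,\nn g_{2q}.
\end{equation}
If $\Phi$ is local with loads $g$ and $\nn g_{10}\le L$, then
\begin{equation}\label{E:P2}
\E|\Phi-\E\Phi|^4\le C(L)\,N^2\big(\nn g_1+N^{-1/2}\big)^{3/2}.
\end{equation}
\end{thm}

\begin{proof}
Let $\G_i$ be generated by the sources whose indices contain only the labels $1,\dots,i$. Exchanging $i$ and $i^*$ preserves the law of the sources, the $\sigma$-field $\G_{i-1}$ and the set $\I_i$. Also, $\Phi^{(i)}$ uses no source containing $i$. Hence
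\[
d_i:=\E[\Phi|\G_i]-\E[\Phi|\G_{i-1}]=\E[\Phi-\Phi^{(i)}|\G_i].
\]
Let $G_i:=|\I_i|\sum_{j\in\I_i}g_j$. By \eqref{E:Lip} and the same symmetry,
\[
\E[d_i^2|\G_{i-1}]\le4\E[G_i^2|\G_{i-1}],\qquad\E|d_i|^q\le2^q\E G_i^q .
\]
We use two inequalities from \cite{Bu}. The first is
\[
\E\Big|\sum_id_i\Big|^q\le C\,\E\Big(\sum_i\E[d_i^2|\G_{i-1}]\Big)^{q/2}+C\sum_i\E|d_i|^q .
\]
The second is $\|\sum_i\E[Y_i|\G_{i-1}]\|_{L^r}\le C_r\|\sum_iY_i\|_{L^r}$ for $Y_i\ge0$ and $r\ge1$. Together they give
\begin{equation}\label{E:P3}
\E|\Phi-\E\Phi|^q\le C\,\E\Big(\sum_iG_i^2\Big)^{q/2}\le C\,\E\Big(\sum_jW_jg_j^2\Big)^{q/2}.
\end{equation}
H\"older's inequality and Lemma \ref{L:infl} now give \eqref{E:P1}.

For \eqref{E:P2}, the functional $\bar g:=N^{-1}\sum_jg_j$ is local with loads at most $2g_j/N$. So $\|\bar g\|_{L^3}\le\nn g_1+C(L)N^{-1/2}$ by \eqref{E:P1}. Moreover,
\[
\frac1N\sum_jW_jg_j^2\le\bar g^{3/4}\Big(\frac1N\sum_jW_j^4g_j^5\Big)^{1/4}.
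\]
Insert this in \eqref{E:P3} with $q=4$ and apply the Cauchy-Schwarz inequality.
\end{proof}

\subsection{One time step}\label{S:step}

Fix a partition of $[0,T]$ into steps $J_n=(t_n,t_{n+1}]$ with lengths $h_n$ and mesh $h$. Write $\E_n:=\E[\,\cdot\,|\F_{t_n}]$. Let $\R_n$ be the set of real events in $J_n$. Let $\widehat\R_n$ be the set of the following events in $J_n$, whether real or not:
\begin{itemize}
\item meetings of two particles that are present at $t_n$ and have different labels;
\item splits of particles present at $t_n$, and the meeting of the two fragments of such a split.
\end{itemize}
A meeting of the two fragments of a split from the same step is a \emph{recombination}. All other elements of $\R_n\cup\widehat\R_n$ are \emph{proper}. A label is \emph{busy} in step $n$ if it takes part in two proper events, or in a proper event between two of its own particles. If no label of an event is busy, the event belongs to both $\R_n$ and $\widehat\R_n$ or to neither.

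Let $s_j$ be one plus the number of real splits of label $j$ in $[0,T]$. Let $L_j$ be the number of real events of $j$ in $[0,T]$, and $\widehat L_{j,n}$ the number of its events in $\widehat\R_n$.

\begin{lem}\label{L:step}
For every $q\ge1$, $\nn s_q+\nn L_q+\nn{\widehat L_{\cdot,n}}_q\le C$. Moreover,
\begin{align}
\limsup_N\,\nn{\widehat L_{\cdot,n}}_q^q&\le Ch_n,\label{E:Lhat}\\
\limsup_N\frac1N\sum_j\E\big[(L_j+\widehat L_{j,n})^2;\ j\text{ is busy in step }n\big]&\le Ch_n^{1+\gamma}.\label{E:busy}
\end{align}
\end{lem}

\begin{proof}
A brood grows only by splits, so $s_j$ is dominated by a Yule process. Write $l\sim j$ if the labels $l\ne j$ have a real reaction, and let $\deg_j$ be the number of such $l$. Define $\widehat\deg_j$ in the same way for the meetings in $\widehat\R_n$. Lemma \ref{L:pattern}(a), applied to stars, bounds their factorial moments by $C$ and $Ch_n$ respectively. Two labels have at most $s_j+s_l$ real reactions and at most $s_js_l$ meetings in $\widehat\R_n$. A label has at most $s_j$ real reactions between its own particles. Also,
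\[
\sum_j\Big(\sum_{l\sim j}s_l\Big)^q\le\sum_j\big(\deg_j^{2q-1}+\deg_j\,s_j^{2q}\big),
\]
and likewise for $\widehat\deg$. This proves the first assertion.

By Lemma \ref{L:pattern}(c), the probability that $j$ meets some label twice in $\widehat\R_n$ tends to zero. Outside this event, $\widehat L_{j,n}$ is at most $\widehat\deg_j$ plus twice the number of splits of $j$ in $\widehat\R_n$. Each particle splits with probability at most $Ch_n$. This proves \eqref{E:Lhat}.

If $j$ is busy, then one of the following holds.
\begin{enumerate}
\item[(1)] Two particles of $j$ with different ancestors at time $t_n$ have a real reaction in $J_n$.
\item[(2)] The first proper event of $j$ and some later one are two splits, or a split and a meeting with another label, or meetings with two different other labels.
\item[(3)] For some $l$, all proper events of $j$ and $l$ are meetings with each other, and there are at least two.
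\item[(4)] The label $j$ meets a label for which (1) or (2) holds.
\end{enumerate}
Indeed, if (1) and (2) fail, all proper events of $j$ are meetings with a single label $l$. Then $l$ is busy, and the same alternative applied to $l$ gives (3) or (4).

Case (1) has vanishing probability by Lemma \ref{L:pattern}(c). At the first proper event of a label, its particles in system $0$ and in the ghost version at $t_n$ coincide. So in case (2) the label $j$ needs only the version of the later event. Lemma \ref{L:pattern}(a) and the bounded split rates bound the probability of (2) by $Ch_n^{2-\theta}$.

In case (3), the first two meetings are both real or both in $\widehat\R_n$. In either case one label takes part in them through particles with different ancestors at $t_n$; for real meetings, this is the label that loses its particle in the first one. So Lemma \ref{L:pattern}(c) applies again. Each label $l$ causes case (4) for at most $L_l+\widehat L_{l,n}$ labels. Since $2-\theta=1+2\gamma$ and all moments are bounded, H\"older's inequality gives \eqref{E:busy}.
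\end{proof}

Fix $f\in C_b(E)$. For an event $e$ in $J_n$, let
\[
\xi_e:=\sum_{a\text{ offspring of }e}f(Z_a(t_{n+1}))-\sum_{a\text{ parent of }e}f(Z_a(t_{n+1})),
\]
so that $|\xi_e|\le3\|f\|$. Below, $\sum_a$ runs over the particles present at $t_n$, and $\sum_{\{a,b\}}$ runs over pairs of such particles with different labels. Define
\[
U_n:=\sum_af(Z_a(t_{n+1}))+\sum_{e\in\widehat\R_n}\xi_e .
\]
Telescoping over the real events gives
\begin{equation}\label{E:step}
N\<f,\X^N_{t_{n+1}}\>=U_n+{\rm Err}_n,\qquad{\rm Err}_n:=\sum_{e\in\R_n\setminus\widehat\R_n}\xi_e-\sum_{e\in\widehat\R_n\setminus\R_n}\xi_e .
\end{equation}
The functional ${\rm Err}_n$ is local. By \eqref{E:busy}, its loads $g$ satisfy $\limsup_N\nn g_1\le C\|f\|h_n^{1+\gamma}$.

Let $\pi_a$ be the sum of $\xi_e$ over the split of $a$ in $\widehat\R_n$ and its recombination. Write $\E_n\pi_a^k=\sigma_{N,k}(Z_a(t_n))$ for $k=1,2$. With $G_s:=\J_1P_{h_n-s}f$, and states taken at time $t_n$,
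\begin{equation}\label{E:mean}
\E_nU_n=\sum_a(P_{h_n}f+\sigma_{N,1})(Z_a)+\frac1N\sum_{\{a,b\}}k_N[G](Z_a,Z_b).
\end{equation}

Split clocks have bounded rates, so $|\sigma_{N,k}|\le Ch_n$. Fragments start at distance $O(\delta)$. By Theorem \ref{T:rates}(ii), the probability that they have not met after time $s$ tends to $\eta$, for every $s>0$. So, in the limit, a split is either undone at once or is never undone. An undone split restores the original state and has mean effect zero. Therefore, for each mass $m$ and uniformly in $x$,
\begin{equation}\label{E:sigma}
\begin{split}
\limsup_N\Big|\sigma_{N,1}-\int_0^{h_n}P_s\Sp_1P_{h_n-s}f\,ds\Big|&\le C\|f\|h_n^2,\\
\limsup_N|\sigma_{N,2}-h_n\Sp_2f|&\le h_n\,\omega_m(h_n).
\end{split}
\end{equation}
The term $h_n^2$ appears because each split clock rings only once. The modulus $\omega_m$ depends on $f$ only through $\|f\|$ and its moduli of continuity at masses up to $m$.

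\section{Non-equilibrium fluctuations}

\subsection{Hydrodynamic limit}

This subsection completes Step 2. By \eqref{E:P1} with loads $\|\phi\|s_j$,
\begin{equation}\label{E:Ybound}
\|\Y^N_t(\phi)\|_{L^q}\le C_q\|\phi\|\qquad\text{for }t\le T,\ q\ge2,
\end{equation}
where $C_q$ does not depend on $\phi$. By Lemma \ref{L:pattern}(b), the measures $\E\X^N_t$ are tight. Applying that lemma also to ghost versions shows that any limit point has a density $u_t$ with
\begin{equation}\label{E:ubound}
\sum_mm^{\beta_0}P_su_t(x,m)\le C\qquad(s\ge0,\ s+t\le T).
\end{equation}

\begin{lem}\label{L:local}
Suppose $\E\X^N_{t_n}\to u_{t_n}$ along a subsequence. Let $G$ be bounded, continuous and symmetric on $[0,h_n]\times E^2$. Put $k_N:=k_N[G]$ and $\bar k(z):=\int k[G](z,z')u_{t_n}(z')dz'$. With broods and states taken at time $t_n$, let
\[
\Upsilon_j:=\sum_{a\in\B_j}\Big|\frac1N\sum_{b\notin\B_j}k_N(Z_a,Z_b)-\bar k(Z_a)\Big|+\max_{l\ne j}\frac1N\sum_{a\in\B_j,\,b\in\B_l}|k_N(Z_a,Z_b)| .
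\]
Then $\nn\Upsilon_q\to0$ along the subsequence, for every $q$. Consequently, in $L^1$,
\begin{equation}\label{E:pairLLN}
\frac1{N^2}\sum_{\{a,b\}}k_N(Z_a,Z_b)\to\frac12\int_0^{h_n}\!\!\int G_s\,(P_su_{t_n})^{\otimes2}\,d\kappa\,ds .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{E:ubound} and \eqref{E:Kato}, $\bar k$ is continuous and
\begin{equation}\label{E:kbar}
|\bar k|\le C\|G\|\int_0^{h_n}P_s\nu\,ds\le C\|G\|h_n^{1-\theta}.
\end{equation}
Hence $\Upsilon_j\le C(\E_n\widehat L_{j,n}+s_j)$, and all moments of $\Upsilon$ are bounded. So it suffices to treat $q=1$.

Replace both $k_N$ and $k[G]$ by a finite sum $\tilde k$ of products of functions in $C_c(E)$. By Lemma \ref{L:pattern}(b), this changes $\nn\Upsilon_1$ by at most $C\|k_N-\tilde k\|_*+C\|k[G]-\tilde k\|_*$. Lemma \ref{L:two} makes this arbitrarily small for large $N$. For $\tilde k$, the first term of $\Upsilon_j$ tends to zero by \eqref{E:Ybound}, and the second is at most $Cs_j\max_ls_l/N$. Finally, \eqref{E:pairLLN} follows by summing over $j$ and applying \eqref{E:Ybound} to $\bar k$.
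\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LLN}]
Take a countable dense set of times containing $0$. Pass to a subsequence along which $\E\X^N_t\to u_t$ at all these times. Let $s<t$ be such times, and partition $[s,t]$ within the dense set. Take expectations in \eqref{E:step} with $f=P_{t-t_{n+1}}\phi$. Use \eqref{E:mean}, \eqref{E:sigma} and \eqref{E:pairLLN}, and sum over $n$. This gives
\begin{equation}\label{E:Euler}
\<\phi,u_t\>=\<P_{t-s}\phi,u_s\>+\int_s^t\C_1(\tilde u_r,P_{t-r}\phi)\,dr+O(h^\gamma\|\phi\|),
\end{equation}
where $\tilde u_r:=P_{r-t_n}u_{t_n}$ for $r\in J_n$.

Suppose $\phi$ is supported on one mass. By \eqref{E:ubound} and \eqref{E:Kato}, the integrand is at most $C\<P_{t-r}|\phi|,\nu\>\le C(t-r)^{-\theta}\|\phi\|_{L^1}$. Letting $h\to0$, we obtain
\[
\|u_t-P_{t-s}u_s\|_{L^\infty}\le C(t-s)^{1-\theta}.
\]
The heat kernel and $u_0$ are continuous. It follows that, for each mass, $u$ has a uniformly continuous version, which extends to $[0,T]\times S$. By \eqref{E:ubound} it is admissible, and
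\begin{equation}\label{E:umod}
\sup_x\sum_m|u_t-P_{t-s}u_s|(x,m)\le\omega(t-s).
\end{equation}
Now \eqref{E:Euler} with $s=0$ and $h\to0$ gives \eqref{E:hydro}. The solution is unique by Lemma \ref{L:PDE}, and the dense set may contain any given time. So $\E\X^N_t\to u_t$ for every $t$ along the full sequence, and \eqref{E:Ybound} completes the proof.
\end{proof}

\subsection{Boltzmann-Gibbs principle}

This subsection is Step 3. Fix $t\le T$ and $\phi\in C_b(E)$, and let $\psi_s=Q_{s,t}\phi$. Take a partition containing $t$. Sums over $n$ run over the steps in $[0,t]$. In step $n$ use $f=f_n:=\psi_{t_{n+1}}$, and put
\[
\Delta_n:=N^{-1/2}(U_n-\E_nU_n).
\]

\begin{thm}\label{T:BG}
$\displaystyle\lim_{h\to0}\limsup_{N\to\infty}\E\Big|\Y^N_t(\phi)-\Y^N_0(\psi_0)-\sum_n\Delta_n\Big|^2=0$.
\end{thm}

\begin{proof}
Let $k_{N,n}$ and $\bar k_n$ be the kernels of Lemma \ref{L:local} for $G_s=\J_1P_{h_n-s}f_n$. By \eqref{E:step} and \eqref{E:mean},
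\[
N\<\phi,\X^N_t\>-N\<\psi_0,\X^N_0\>=\sqrt N\sum_n\Delta_n+\Phi_1+\Phi_2+\Phi_3,
\]
where $\Phi_1:=\sum_n{\rm Err}_n$ and, with states in the $n$-th term taken at time $t_n$,
\begin{align*}
\Phi_2&:=\sum_n\Big(\frac1N\sum_{\{a,b\}}k_{N,n}(Z_a,Z_b)-\sum_a\bar k_n(Z_a)\Big),\\
\Phi_3&:=\sum_n\sum_a\varrho_n(Z_a),\qquad\varrho_n:=P_{h_n}f_n+\sigma_{N,1}+\bar k_n-\psi_{t_n}.
\end{align*}
The $\Delta_n$ have mean zero. So it suffices to show that $N^{-1}{\rm Var}\,\Phi_k\to0$ for $k=1,2,3$ in the double limit.

\textbf{(i) Two moment bounds.} Let
\[
A_{j,n}:=\sum_{a\in\B_j(t_n)}\int_0^{h_n}P_s\nu(Z_a(t_n))\,ds,\qquad A_j:=\sum_nA_{j,n}.
\]
In Model II, $A_j\le Ts_j$. In Model I, the particle follows a single free path until it is removed, so
\[
\E_n\sum_{n'\ge n}A_{j,n'}\le\int_0^T\|P_s\nu\|\,ds\le C .
\]
Expanding $A_j^q$ and conditioning successively gives $\E A_j^q\le q!\,C^q$. Thus $\nn A_q\le C$ in both models.

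Lemma \ref{L:local} with $G=1$, together with \eqref{E:kbar}, gives
\begin{equation}\label{E:EL}
\E_n\widehat L_{j,n}\le\Upsilon_j+CA_{j,n}.
\end{equation}
Rosenthal's inequality for nonnegative adapted sequences \cite{Bu,Hi} states that
\[
\E\Big(\sum_nY_n\Big)^q\le C\,\E\Big(\sum_n\E_nY_n\Big)^q+C\sum_n\E Y_n^q .
\]
With \eqref{E:Lhat} and \eqref{E:EL}, it yields $\limsup_N\nn{\sum_n\widehat L_{\cdot,n}}_q\le C$, uniformly in the partition.

\textbf{(ii) The term $\Phi_1$.} It is local, and its loads satisfy $g_j\le C(L_j+\sum_n\widehat L_{j,n})$. Hence $\limsup_N\nn g_{10}\le C$. By \eqref{E:busy}, $\limsup_N\nn g_1\le Ch^\gamma$. Then \eqref{E:P2} gives $\limsup_NN^{-1}{\rm Var}\,\Phi_1\le Ch^{3\gamma/4}$.

\textbf{(iii) The term $\Phi_2$.} Fix $n$ and $i$. Terms that involve no label of $\I_i$ agree in systems $0$ and $i$. In system $0$ the remaining terms add up to
\[
\sum_{j\in\I_i}\sum_{a\in\B_j}\Big(\frac1N\sum_{b\notin\B_j}k_{N,n}(Z_a,Z_b)-\bar k_n(Z_a)\Big)-\frac1N\sum_{\substack{j<l\\ j,l\in\I_i}}\ \sum_{a\in\B_j,\,b\in\B_l}k_{N,n}(Z_a,Z_b).
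\]
In absolute value this is at most $|\I_i|\sum_{j\in\I_i}\Upsilon_j$. The same holds in system $i$. So the $n$-th term of $\Phi_2$ satisfies \eqref{E:Lip} with $g=\Upsilon$. By \eqref{E:P1} and Lemma \ref{L:local}, ${\rm Var}\,\Phi_2=o(N)$ for each fixed partition.

\textbf{(iv) The term $\Phi_3$.} By \eqref{E:back} and \eqref{E:sigma}, as $N\to\infty$ and at each mass, $\varrho_n$ is uniformly within $Ch_n^2$ of
\[
\int_0^{h_n}P_s\big[\mathbf B(P_su_{t_n},P_{h_n-s}f_n)-\mathbf B(u_{t_n+s},\psi_{t_n+s})\big]\,ds ,
\]
and equals it in Model I. By \eqref{E:psi} and \eqref{E:umod}, this function is at most $\omega(h)\int_0^{h_n}P_s\nu\,ds$ in absolute value. The $\varrho_n$ are uniformly bounded, and large masses are negligible by Lemma \ref{L:pattern}(b). So $\Phi_3$ is local with $\limsup_N\nn g_4\le\omega(h)\sup_N\nn A_4$. Apply \eqref{E:P1}.
\end{proof}

\subsection{Convergence of the martingale part}

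This subsection is Step 4. Take $\psi$ as in \eqref{E:var}, and partitions that contain all the times $s_i$. Define $\Delta_n$ with $f_n=\psi_{t_{n+1}}$. The construction is linear in $f_n$, so Theorem \ref{T:BG} applies to $\sum_i\Y^N_{s_i}(\phi_i)$.

\begin{thm}\label{T:mart}
The integral $\int_0^T\mathcal D_s(\psi_s)ds$ is finite, and
\[
\lim_{h\to0}\limsup_{N\to\infty}\Big(\E\Big|\sum_n\E_n\Delta_n^2-\int_0^T\mathcal D_s(\psi_s)\,ds\Big|+\sum_n\E\Delta_n^4\Big)=0 .
\]
\end{thm}

\begin{proof}
We write the proof for $\psi_s=Q_{s,t}\phi$. In general one argues on each interval between consecutive times $s_i$. Let $\zeta_a:=f_n(Z_a(t_{n+1}))-P_{h_n}f_n(Z_a(t_n))$ be the noise of the free motion.

\textbf{(i) The diffusive variance.} By Theorem \ref{T:LLN}, $N^{-1}\sum_n\sum_a\E_n\zeta_a^2$ converges in $L^1$ to $\sum_m\Theta_m$, where
\begin{align*}
\Theta_m&:=\sum_n\int\big(P_{h_n}f_n^2-(P_{h_n}f_n)^2\big)(x,m)\,u_{t_n}(x,m)\,dx\\
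&\phantom{:}=v(m)\int_0^t\!\!\int\Gamma(\tilde\psi_s)(x,m)\,\tilde u_s(x,m)\,dx\,ds .
\end{align*}
Here $\tilde\psi_s:=P_{t_{n+1}-s}f_n$ and $\tilde u_s:=P_{s-t_n}u_{t_n}$ for $s\in J_n$. The second form is the expected bracket of the martingale $\tilde\psi_s(Z_s)$.

On $J_n$, the difference $\varphi:=\psi-\tilde\psi$ solves the backward heat equation with terminal value zero and a source bounded by $C\nu$. Apply the $L^2$ energy identity to $P_r\varphi$ at mass $m$, and let $r\to0$. By \eqref{E:psi},
\[
v(m)\int_{J_n}\!\int\Gamma(\varphi_s)\,dx\,ds\le Ch_n\sup_{J_n}\|\varphi_s\|\le Ch_n^{2-\theta}.
\]
So $\psi$ has finite energy at each mass, and $\tilde\psi\to\psi$ in energy. With \eqref{E:umod}, this shows that $\Theta_m$ converges to the contribution of mass $m$ to $\int_0^t\<v\Gamma(\psi_s),u_s\>ds$.

For the tails in Model II, let $\<\cdot,\cdot\>_M$ denote the pairing restricted to masses above $M$. By \eqref{E:hydro}, \eqref{E:ubound} and \eqref{E:psi},
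\begin{align*}
\<P_{h_n}f_n^2,u_{t_n}\>_M&=\<\psi_{t_{n+1}}^2,u_{t_{n+1}}\>_M+O(h_nM^{-\beta_0}),\\
\<(P_{h_n}f_n)^2,u_{t_n}\>_M&=\<\psi_{t_n}^2,u_{t_n}\>_M+O(h_nM^{-\beta_0}).
\end{align*}
Telescoping gives $\sum_{m>M}\Theta_m\le CM^{-\beta_0}$, uniformly in the partition. Hence $\sum_m\Theta_m\to\int_0^t\<v\Gamma(\psi_s),u_s\>ds<\infty$.

We also have
\begin{equation}\label{E:zeta4}
\lim_{h\to0}\limsup_N\frac1N\sum_n\E\sum_a\zeta_a^4=0 .
\end{equation}
To see this, fix $M$ and $r>0$. At masses up to $M$, $\psi$ is uniformly continuous. By the Gaussian bound, $|\zeta_a|\le r$ except with conditional probability $h_n\omega(h)$. So the double limit is at most $Cr^2+CM^{-\beta_0}$.

\textbf{(ii) The reaction variance.} Let $\xi_{ab}$ be $\xi_e$ if $a$ and $b$ have a meeting $e\in\widehat\R_n$, and zero otherwise. Then $\E_n\xi_{ab}^2=N^{-1}k_N[G'](Z_a,Z_b)$. Here $G'_s$ is the second moment of $\xi_e$ given the time $t_n+s$ and the states of the meeting. It is bounded and continuous, and for bounded masses it is within $\omega(h)$ of $\J_2\psi_{t_n+s}$. By \eqref{E:pairLLN}, \eqref{E:sigma}, \eqref{E:ubound} and \eqref{E:umod},
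\[
\frac1N\sum_n\Big(\sum_{\{a,b\}}\E_n\xi_{ab}^2+\sum_a\E_n\pi_a^2\Big)\to\int_0^t\C_2(u_s,\psi_s)\,ds
\]
in $L^1$, in the double limit.

\textbf{(iii) Cross terms.} Given $\F_{t_n}$, the variables $\zeta_a$, $\pi_a$ and $\xi_{ab}$ are independent when they involve disjoint sets of particles. Let $\widehat L_a$ count the events of $a$ in $\widehat\R_n$. The difference between $N\E_n\Delta_n^2$ and the sum of the second moments in (i) and (ii) is then at most a constant times
\[
\sum_a\E_n\big[|\zeta_a|\widehat L_a\big]+\sum_j\E_n\big[\widehat L_{j,n}^2;\ j\text{ busy}\big]+\sum_j\big(\E_n\widehat L_{j,n}\big)^2 .
\]
Divide by $N$, sum over $n$ and take expectations. The first term vanishes in the double limit by H\"older's inequality with exponents $4$ and $4/3$, \eqref{E:zeta4} and \eqref{E:Lhat}. The second vanishes by \eqref{E:busy}. The third vanishes by \eqref{E:EL}, since $\sum_nA_{j,n}^2\le Ch^{1-\theta}s_jA_j$.

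\textbf{(iv) Fourth moments.} By conditional independence and the Cauchy-Schwarz inequality,
\[
N^{-2}\,\E_n\Big(\sum_a\zeta_a\Big)^4\le3\<1,\X^N_{t_n}\>\,\frac1N\sum_a\E_n\zeta_a^4 .
\]
By \eqref{E:Ybound} and \eqref{E:zeta4}, the sum over $n$ of the expectations vanishes in the double limit. The functional $\Xi_n:=\sum_{e\in\widehat\R_n}\xi_e$ is local with loads at most $C\widehat L_{j,n}$. By \eqref{E:P2} and \eqref{E:Lhat},
\[
\limsup_NN^{-2}\,\E|\Xi_n-\E_n\Xi_n|^4\le16\limsup_NN^{-2}\,\E|\Xi_n-\E\Xi_n|^4\le Ch_n^{3/2}.
\]
The sum over $n$ is at most $Ch^{1/2}$.
\end{proof}

\subsection{Tightness and characterization of $\Y$}

This subsection is Step 5.

\begin{thm}\label{T:tight}
For $\alpha>d+2$, the sequence $\Y^N$ is tight in $D([0,T],\mathbf H_{-\alpha})$, and its limit points are continuous.
\end{thm}

\begin{proof}
Fix a mass $m$, and let $\phi$ equal $\phi_k$ at mass $m$ and zero at other masses. Then
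\[
\Y^N_t(\phi)=\Y^N_0(\phi)-v(m)\lambda_k\int_0^t\Y^N_s(\phi)\,ds+M^N_t+\|\phi\|\,(R^+_t-R^-_t).
\]
Here $M^N$ is a continuous martingale with bracket $\int_0^t\<v\Gamma(\phi),\X^N_s\>ds$. Also $R^\pm_t=N^{-1/2}(\Sigma^\pm_t-\E\Sigma^\pm_t)$, where $\Sigma_t^\pm$ is the sum of the positive or negative parts of the jumps of $N\<\phi,\X^N\>/\|\phi\|$ up to time $t$.

By \eqref{E:Ybound}, the first two terms are tight in $C[0,T]$. By Lemma \ref{L:pattern}(b), the bracket has mean at most $C\lambda_k$. The same lemma, applied to $\Gamma(\phi)$ minus a bounded truncation, shows that the brackets are tight in $C[0,T]$. Hence so is $M^N$.

The functional $\Sigma_t^\pm-\Sigma_s^\pm$ is local with loads at most $3L_j$. By Lemma \ref{L:pattern}(a) and (c) and the bounded split rates, the expected number of real events in $(s,t]$ is at most $CN(t-s)$. So \eqref{E:P2} gives
\[
\E|R^\pm_t-R^\pm_s|^4\le C(t-s+N^{-1/2})^{3/2}\le C(t-s)^{5/4}\qquad\text{for }t-s\ge N^{-3/5},
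\]
with $C$ independent of $k$. Interpolate $R^\pm$ linearly on a grid with spacing between $N^{-3/5}$ and $2N^{-3/5}$. By Kolmogorov's criterion, the interpolations are tight in $C[0,T]$ and their suprema are bounded in $L^4$. Since $\Sigma^\pm$ is increasing, $R^\pm$ differs from its interpolation by at most the largest grid increment plus $CN^{-1/10}$. This bound tends to zero in $L^4$.

Thus each coordinate of $\Y^N$ is tight with continuous limit points. With Doob's inequality and \eqref{E:eigen}, the same bounds give
\[
\sup_N\E\sup_{t\le T}\Y^N_t(\phi)^2\le C(1+\lambda_k)^2\|\phi_k\|^2+C\lambda_k\le C(1+\lambda_k)^{2+d/2}.
\]
After multiplication by $(1+\lambda_k)^{-\alpha}$, this is summable in $k$ when $\alpha>d+2$. So the tails in $k$ are uniformly small in $\H_{-\alpha}$, for each mass. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CLT}]
By a diagonal argument, choose partitions whose mesh tends to zero so slowly with $N$ that the errors in Theorems \ref{T:BG} and \ref{T:mart} tend to zero. Form a martingale array from the $N'$ independent centered terms of $\Y^N_0(\psi_0)$, followed by the $\Delta_n$. The sum of its conditional variances converges in probability to the constant \eqref{E:var}, and the sum of its fourth moments tends to zero. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, its sum is asymptotically Gaussian with variance \eqref{E:var}. By Theorem \ref{T:BG}, so is $\sum_i\Y^N_{s_i}(\phi_i)$. These are the finite dimensional distributions of \eqref{E:OU}, and Theorem \ref{T:tight} completes the proof.
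\end{proof}

\section{Appendix}

We prove Theorem \ref{T:rates}. The argument involves only two particles and uses nothing from Sections 3 and 4.

\subsection{The effective rate in Model I}

We work on $\overline D_+\times\overline D_-$ and write $|\kappa|$ for the total mass there. By \eqref{E:Kato} and the Gaussian bound,
\[
P_s^{\otimes2}\ell_N\le C\big(\delta^{-d-1}\wedge s^{-(d+1)/2}\big).
\]
Integrating in $s$ and using Jensen's inequality, we get $w_N(1)\ge e^{-C/\chi_N}$. Hence $e^{-C/\chi}\kappa_0\le\kappa\le\kappa_0$. So $\kappa=\kappa_0$ if $\chi=\infty$, and $\kappa\ne0$ if $\chi>0$.

Now let $\chi<\infty$. Let $\mathcal E_1$ be the Dirichlet form of the pair plus the squared $L^2$ norm, and let $H:=\E^{\,\cdot}e^{-\tau}$, where $\tau$ is the reaction time. Then $H$ solves $\mathcal E_1(H,\varphi)=N^{-1}\iint\ell_N(1-H)\varphi$ for all $\varphi$ in the form domain. Therefore
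\[
\min_f\Big(N\mathcal E_1(f)+\iint\ell_N(1-f)^2\Big)=\iint\ell_N(1-H)=\int_0^\infty e^{-s}\iint\ell_Nw_N(s)\,ds .
\]
By \eqref{E:ws}, the right side tends to $|\kappa|$.

There is a function $f_0$, equal to one on $I^\delta$, with $N\mathcal E_1(f_0)\le C\chi_N$. For $d\ge2$, take a linear cutoff supported in $I^{2\delta}$, a set of volume $O(\delta^{d+1})$. For $d=1$, take a logarithmic cutoff. Choosing $f=cf_0$ gives
\[
|\kappa|\le c^2C\chi+(1-c)^2|\kappa_0|\qquad\text{for all }c\in[0,1].
\]
Small $c$ gives $|\kappa|<|\kappa_0|$. If $\chi=0$, then $c=1$ gives $\kappa=0$. \qed

\subsection{The effective rate in Model II}

Fix the masses. By \eqref{E:ws} we may take $t=1$. The difference of the two positions is a Brownian motion of speed $\bar v:=v(m)+v(n)$, started at $\delta\xi$ with $\xi$ in the support of $V$. Lift it to $\mathbb R^d$. The nonzero periodic images of $V_\delta$ contribute $O(1/N)$ to the mean of the exponent in $w_N$. By scaling, the rest of the exponent has the law of
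\[
\frac{K(m,n)}{N\delta^{d-2}\,\bar v}\int_0^{\bar v/\delta^2}V(B_s)\,ds,\qquad B_0=\xi .
\]
For $d\ge3$ this converges to $c\int_0^\infty V(B_s)ds$. For $d=2$, the Kallianpur-Robbins law \cite{KR} states that $(2\pi/\log t)\int_0^tV(B_s)ds$ converges in law to a standard exponential variable. So the exponent converges in law to $c/\pi$ times that variable. In both cases, dominated convergence in $\xi$ gives the stated value of $\eta$. Translation invariance then identifies $\kappa$. \qed

\begin{thebibliography}{99}\small
\bibitem{BGSS} T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella, Statistical dynamics of a hard sphere gas: fluctuating Boltzmann equation and large deviations. \emph{Ann. of Math.} 198 (2023), 1047--1201.
\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.
\bibitem{CF1} Z.-Q. Chen and W.-T. Fan, Functional central limit theorem for Brownian particles in domains with Robin boundary condition. arXiv:1404.1442.
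\bibitem{CF2} Z.-Q. Chen and W.-T. Fan, Systems of interacting diffusions with partial annihilation through membranes. \emph{Ann. Probab.} 45 (2017), 100--146.
\bibitem{CF3} Z.-Q. Chen and W.-T. Fan, Fluctuation limit for interacting diffusions with partial annihilations through membranes. \emph{J. Stat. Phys.} 164 (2016), 890--936.
\bibitem{Di} P. Dittrich, A stochastic particle system: fluctuations around a nonlinear reaction-diffusion equation. \emph{Stochastic Process. Appl.} 30 (1988), 149--164.
\bibitem{Du} M. Duerinckx, On the size of chaos via Glauber calculus in the classical mean-field dynamics. \emph{Comm. Math. Phys.} 382 (2021), 613--653.
\bibitem{ES} B. Efron and C. Stein, The jackknife estimate of variance. \emph{Ann. Statist.} 9 (1981), 586--596.
\bibitem{GM} C. Graham and S. M\'el\'eard, Stochastic particle approximations for generalized Boltzmann models and convergence estimates. \emph{Ann. Probab.} 25 (1997), 115--132.
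\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{Ha} A. Hammond, Coagulation and diffusion: a probabilistic perspective on the Smoluchowski PDE. arXiv:1401.0829.
\bibitem{HR1} A. Hammond and F. Rezakhanlou, The kinetic limit of a system of coagulating Brownian particles. \emph{Arch. Ration. Mech. Anal.} 185 (2007), 1--67.
\bibitem{HR2} A. Hammond and F. Rezakhanlou, The kinetic limit of a system of coagulating planar Brownian particles. arXiv:math/0507522.
\bibitem{HR3} A. Hammond and F. Rezakhanlou, Moment bounds for the Smoluchowski equation and their consequences. \emph{Comm. Math. Phys.} 276 (2007), 645--670.
\bibitem{HIMS} M. Heldman, S. Isaacson, J. Ma and K. Spiliopoulos, Fluctuation analysis for particle-based stochastic reaction-diffusion models. arXiv:2206.10819.
\bibitem{Hi} P. Hitczenko, Best constants in martingale version of Rosenthal's inequality. \emph{Ann. Probab.} 18 (1990), 1656--1668.
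\bibitem{KR} G. Kallianpur and H. Robbins, Ergodic property of the Brownian motion process. \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 525--533.
\bibitem{Kol} V. N. Kolokoltsov, The central limit theorem for the Smoluchovski coagulation model. arXiv:0708.0329.
\bibitem{Ko} P. Kotelenez, Fluctuations in a nonlinear reaction-diffusion model. \emph{Ann. Appl. Probab.} 2 (1992), 669--694.
\bibitem{LN} R. Lang and X.-X. Nguyen, Smoluchowski's theory of coagulation in colloids holds rigorously in the Boltzmann-Grad limit. \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 227--280.
\bibitem{OA} OpenAI, Hard-sphere fluctuations on the regular Boltzmann lifespan. Preprint, 2026, github.com/openai/math.
\bibitem{RR} M. Ranjbar and F. Rezakhanlou, Equilibrium fluctuations for a model of coagulating-fragmenting planar Brownian particles. \emph{Comm. Math. Phys.} 296 (2010), 769--826.
\bibitem{Sz} A.-S. Sznitman, Propagation of chaos for a system of annihilating Brownian spheres. \emph{Comm. Pure Appl. Math.} 40 (1987), 663--690.
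\bibitem{YRH} M. R. Yaghouti, F. Rezakhanlou and A. Hammond, Coagulation, diffusion and the continuous Smoluchowski equation. arXiv:0811.4601.
\end{thebibliography}

\end{document}
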